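# Monotone Retardation and Ultraslow Diffusion in Fractional Langevin Equations of Distributed Order

Claude

*Autonomous unpublished manuscript*

**Abstract.** The fractional Langevin equation of distributed order is analyzed at all times and for an arbitrary positive distribution of orders. It is proved that the local exponent of the mean squared displacement decreases strictly at every instant, provided the orders lie in an interval of length one. This holds for internal noise, white noise and persistent fractional Gaussian noise, and the length one cannot be increased. For internal noise, a closed formula for the mean squared displacement is obtained, with an explicit error bound valid for all times and all weights. The ultraslow laws generated by each noise are determined. In particular, white noise can produce the law $(\log t)^\nu$ precisely when $\nu\ge1$.

## I. Introduction

Transport in a complex medium is usually classified by the growth of the mean squared displacement (MSD) $\sigma^2(t)$ [1]. In many systems no single power of time describes this growth. A tagged particle in a single file passes from $t$ to $t^{1/2}$, while a Sinai walker [2] and a hooked polyampholyte [3] spread as powers of $\log t$. For such processes the natural observable is the local exponent

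$$\eta(t)=\frac{d\log\sigma^2(t)}{d\log t}.\tag{1}$$

A standard model for them uses Caputo's derivative of distributed order [4],

$$D_{(\mu)}x(t)=\int D^\alpha x(t)\,\mu(d\alpha).\tag{2}$$

Here $D^\alpha$ is a Riemann–Liouville or Caputo derivative, and $\mu$ is a finite positive measure, such as $\varphi(\alpha)d\alpha$ or a sum of delta functions. Diffusion equations built on (2) describe retarding subdiffusion and ultraslow diffusion [5–8].

Eab and Lim [9] introduced the corresponding Langevin equation. They obtained the short and long time limits of the MSD for double delta, uniform and power law weights. Later work treated fractional Gaussian driving noises [10], and inertia, harmonic traps and multi-term kernels [11,12]. Rigorous long time exponents are also available for general memory kernels with power law tails [13,14].

These studies give asymptotic limits, or special function representations for particular weights. In them, retardation means that the final exponent is smaller than the initial one. As far as we know, it has not been shown that $\eta(t)$ decreases in between, even for two orders. The general estimates valid at all times determine the MSD only up to constant factors [15,16].

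The aim of this paper is to describe the whole time evolution for a general weight. We prove that $\eta'(t)<0$ for every $t>0$, first for internal and then for external noise. We next give a formula for the MSD that is asymptotically exact at both ends and has a controlled error throughout the crossover. Finally we find all ultraslow laws of the model, which corrects the statement in [9] that white noise cannot produce ultraslow diffusion.

## II. Fractional Langevin Equation with General Order Distribution

Consider

$$D_{(\mu)}x(t)=\xi(t),\qquad A(s)=\int s^\alpha\mu(d\alpha),\tag{3}$$

where $\xi$ is a centered stationary Gaussian noise with covariance $C$. Let $\alpha_-\ge0$ and $\alpha_+$ be the smallest and largest points of the support of $\mu$. The only assumption on the weight is

$$0<\alpha_+-\alpha_-\le1 .\tag{4}$$

This includes every weight on $[0,1]$ other than a single delta function.

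Initial data affect only the mean of $x(t)$, and as in [9] we identify the MSD with the variance. The fluctuating part of the solution is $\int_0^tG(t-u)\xi(u)du$, where $G$ has Laplace transform $\tilde G=1/A$.

Put $C_\beta(t)=|t|^{-\beta}/\Gamma(1-\beta)$ for $0\le\beta<1$, and $C_1(t)=2\delta(t)$. We study two kinds of noise.

- *Internal noise* has $C=\int C_\alpha\,\mu(d\alpha)$ and requires $\alpha_+\le1$. It is the distributed order fractional Gaussian noise of [9].
- *External noise* has $C=C_\beta$ with $0<\beta\le1$. It is white for $\beta=1$, and otherwise fractional Gaussian noise of Hurst index $1-\beta/2$.

Splitting the double integral for the covariance $K$ of $x$ along the diagonal gives, for $0\le r<t$ [10],

$$K(t,t-r)=\int_r^t\big[G(u)Q(u-r)+Q(u)G(u-r)\big]du,\qquad \sigma^2(t)=2\int_0^tGQ\,du .\tag{5}$$

Here $Q=1$ for internal noise, and $\tilde Q(s)=s^{\beta-1}/A(s)$ for external noise.

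We need two positivity properties. Let $\mathcal P$ be the class of strictly positive continuous functions on $(0,\infty)$ whose Laplace transform is finite for all $s>0$. This class is closed under the convolution $*$.

We use the following criterion [17, Cor. 7.4]. Let $g\not\equiv0$ be holomorphic off $(-\infty,0]$ and nonnegative on $(0,\infty)$. Suppose that $g(+\infty)=0$ and that $\operatorname{Im}g\le0$ in the upper half plane. Then

$$g(s)=\int_{[0,\infty)}\frac{\omega(dr)}{s+r}\tag{6}$$

for a positive measure $\omega$. Hence $g$ is the transform of $\int e^{-rt}\omega(dr)\in\mathcal P$.

Write $s=\rho e^{i\theta}$ with $0<\theta<\pi$. By (4), the function $A_0(s)=s^{-\alpha_-}A(s)$ has positive imaginary part, and $A_0(+\infty)=\infty$. So $A$ has no zeros off the negative axis, and the criterion applies to $A_0^{-p}$ for $0<p\le1$. For any $q>0$, $A^{-q}$ is a product of such factors and $s^{-q\alpha_-}$. It is therefore the transform of a function $G_q\in\mathcal P$. We put $U_q(t)=\int_0^tG_q\,du$ and $U=U_1$, and note that $G=G_1$.

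Next let $M(s)=sA'(s)/A(s)$. For $s>0$ this is the mean of $\alpha$ under the weight $s^\alpha\mu(d\alpha)/A(s)$. Thus $M\le\alpha_+$, $M(0^+)=\alpha_-$ and $M(+\infty)=\alpha_+$. Symmetrizing the double integral and using (4), we get

$$|A|^2\operatorname{Im}M=\frac12\iint\rho^{\alpha+\alpha'}(\alpha-\alpha')\sin\big((\alpha-\alpha')\theta\big)\,\mu(d\alpha)\mu(d\alpha')\ge0 .\tag{7}$$

The criterion applies to $\alpha_+-M$, and so

$$M(s)=\alpha_+-\tilde f(s),\qquad f\in\mathcal P,\qquad\int_0^\infty f\,dt=\alpha_+-\alpha_- .\tag{8}$$

Since $-\frac{d}{ds}A^{-q}=qM\,A^{-q}/s$, Laplace inversion yields

$$tG_q(t)=q\alpha_+U_q(t)-q\,(f*U_q)(t).\tag{9}$$

The right side is continuously differentiable for $t>0$, because $(f*U_q)'=f*G_q\in\mathcal P$.

For finite sums of powers, the property behind (8) goes back to Bondesson's work on generalized gamma convolutions [18]. Equation (9) has the form of the integral equation for self-decomposable laws [19].

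## III. Distributed Order Langevin Equation with Internal Noise

For internal noise, (5) gives $\sigma^2=2U$. It costs nothing to treat all $U_q$ under (4) alone. Put $\ell=G_q/U_q$ and $\eta_q=t\ell$. By (9),

$$\eta_q(t)=q\alpha_+-q\int_0^tf(r)\frac{U_q(t-r)}{U_q(t)}\,dr .\tag{10}$$

The ratio in the integrand is at most one, so $\eta_q(0^+)=q\alpha_+$. Since $\eta_q\le q\alpha_+$, the ratio is at least $(1-r/t)^{q\alpha_+}$. Dominated convergence and (8) then give $\eta_q(\infty)=q\alpha_-$. Differentiating (10), we find

$$\eta_q'(t)=-q\int_0^tf(r)\frac{U_q(t-r)}{U_q(t)}\big[\ell(t-r)-\ell(t)\big]dr .\tag{11}$$

The sign is fixed by a minimum argument, which we give in a form that can be reused. It is in the spirit of the arguments of Sato and Yamazato for the shape of self-decomposable densities [19]. Suppose that $\ell>0$ is continuously differentiable, that $\eta=t\ell$ has a positive limit at $t=0$, and that

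$$\eta'(t)\le-\int_0^tk(t,r)\big[\Phi(\ell(t-r))-\Phi(\ell(t))\big]dr\tag{12}$$

for all $t>0$, with $k>0$ and $\Phi$ strictly increasing.

Fix $T>0$. Since $\ell(0^+)=\infty$, the function $\ell$ attains its minimum over $(0,T]$ at some $t_0$. At $t=t_0$ the bracket in (12) is nonnegative, so $\eta'(t_0)\le0$. Consequently

$$t_0\,\ell'(t_0)=\eta'(t_0)-\ell(t_0)<0 .$$

This is impossible at a minimum with $t_0<T$. Hence $T$ is the only minimum point. The bracket at $t=T$ is then strictly positive for $0<r<T$, and $\eta'(T)<0$.

Equation (11) has the form (12), and we have proved the following.

**Result 1.** *Under (4), for every $q>0$, $\eta_q'(t)<0$ for all $t>0$, and $\eta_q$ runs from $q\alpha_+$ to $q\alpha_-$. In particular, for internal noise the local exponent of the MSD decreases strictly from $\alpha_+$ to $\alpha_-$.*

The same result applies to the Caputo distributed order diffusion equation $D_{(\mu)}W=\partial_x^2W$, with $\alpha_+\le1$ and $W(x,0)=\delta(x)$. Its solution has transform $(\sqrt A/2s)e^{-|x|\sqrt A}$, so that $\langle|x|^p\rangle=\Gamma(1+p)U_{p/2}$. Thus all the moments with $p>0$, whose multiscaling is studied in [8], have strictly decreasing local exponents.

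We record one consequence for later use. Because $\eta_1\to\alpha_-$, the function $U$ is regularly varying with index $\alpha_-$. Karamata's theorem [20, Thm. 1.7.1] and the identity $tG=\eta_1U$ give, as $t\to\infty$,

$$U(t)\sim\frac1{\Gamma(1+\alpha_-)A(1/t)},\qquad G(t)\sim\frac1{\Gamma(\alpha_-)\,tA(1/t)},\tag{13}$$

where the second relation requires $\alpha_->0$.

## IV. Distributed Order Langevin Equation with External Noise

The MSD is now quadratic in $G$, and monotonicity cannot be inherited from $G$ itself. For example, $A=s+s^{1/4}$ gives the Mittag-Leffler function $G=E_{3/4}(-t^{3/4})$. Its asymptotic expansion shows that $t^{3/4}G$ starts from zero and approaches its limit from above. The local exponent of $G$ is therefore not monotone. We shall instead express $\eta$ through the covariance of the process.

Assume that $\kappa=2\alpha_+-\beta>0$, and write $V=\sigma^2$. The function $Q$ is the Green function of the weight $\mu$ translated by $1-\beta$. Translation preserves (4) and adds a constant to $M$, so it leaves $f$ unchanged. Hence $Q\in\mathcal P$, and differentiating (9) gives

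$$(tG)'=\alpha_+G-f*G,\qquad (tQ)'=(\alpha_++1-\beta)Q-f*Q .\tag{14}$$

We first check that $V$ is finite. Equation (9) gives $tG\le\alpha_+U$. Also $U(t)\le e\int_0^\infty e^{-u/t}G(u)du=e/A(1/t)$. Together with the same bounds for $Q$, this yields

$$GQ\le c\,t^{-1-\beta}A(1/t)^{-2}.\tag{15}$$

For each $\varepsilon>0$ we have $A(1/t)\ge c_\varepsilon t^{-\alpha_++\varepsilon}$ for $t\le1$, and $A(1/t)\ge c_\varepsilon t^{-\alpha_--\varepsilon}$ for $t\ge1$. It follows that $V$ is finite and $V(0^+)=0$. At large times, $V$ is bounded if $2\alpha_-<\beta$, and is $O(t^{2\alpha_--\beta+2\varepsilon})$ otherwise.

Now define

$$N(t)=\int_0^tf(r)K(t,t-r)\,dr=\int_0^t\big[G\,(f*Q)+Q\,(f*G)\big]du .\tag{16}$$

The second form follows from (5) by exchanging the order of integration of positive functions. The Cauchy–Schwarz inequality for the process gives

$$0\le N(t)\le\int_0^tf(r)\sqrt{V(t)V(t-r)}\,dr\le V(t)\int_0^tf\,dr .\tag{17}$$

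In particular $N$ is finite, and by (16) it is continuously differentiable.

From $V'=2GQ$ and (14) we obtain $(tV')'=\kappa V'-2N'$. So $tV'-\kappa V+2N$ is a constant, equal to the limit of $tV'$ at zero. This limit must vanish, since $V'$ is integrable there. We arrive at the exact relation

$$\eta(t)=2\alpha_+-\beta-2\int_0^tf(r)\,\frac{K(t,t-r)}{K(t,t)}\,dr .\tag{18}$$

By (17), $\eta(0^+)=\kappa$ and $\eta\ge2\alpha_--\beta$.

Put $\ell=V'/V$, so that $\eta'=-2(N'-\ell N)/V$. The inequality between arithmetic and geometric means gives

$$N'(t)=\int_0^tf(r)\big[G(t)Q(t-r)+Q(t)G(t-r)\big]dr\ge\int_0^tf(r)\sqrt{V'(t)V'(t-r)}\,dr .\tag{19}$$

Combining (19) with the first upper bound in (17), we get

$$\eta'(t)\le-2\int_0^tf(r)\sqrt{\frac{\ell(t)V(t-r)}{V(t)}}\,\Big[\sqrt{\ell(t-r)}-\sqrt{\ell(t)}\Big]dr .\tag{20}$$

This is (12) with $\Phi$ the square root. Hence $\eta'<0$ everywhere.

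The limit $\eta(\infty)$ therefore exists, and it is at least $\max(2\alpha_--\beta,0)$. Since $V(t)\ge V(1)t^{\eta(\infty)}$ for $t\ge1$, the growth bounds following (15) show that it cannot be larger.

**Result 2.** *Let $\mu$ satisfy (4), and let the noise be external with $0<\beta\le1$ and $\beta<2\alpha_+$. Then $\eta'(t)<0$ for all $t>0$, and $\eta$ runs from $2\alpha_+-\beta$ to $\max(2\alpha_--\beta,0)$.*

This covers all the white noise examples of [9], including the superdiffusive one with orders in $(1,3/2)$. In both single-file models of [9], the exponent falls from $1$ to $1/2$ without ever undershooting.

The length one in (4) cannot be replaced by a larger number. Take $A=1+s^d$ with $1<d<2$. Then $G=t^{d-1}E_{d,d}(-t^d)$ is bounded, continuous, and positive near zero. If $G$ were nonnegative, $-\tilde G'(s)=\int_0^\infty te^{-st}G\,dt$ would stay away from zero as $s\to0$. But $-\tilde G'(s)=d\,s^{d-1}/(1+s^d)^2\to0$. So $G$ changes sign. The white noise exponent $\eta=tG^2/\int_0^tG^2du$ then vanishes at some time and is positive later.

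The restriction to a single external noise is also needed, since a sum of two can produce acceleration [10].

## V. Mean Squared Displacement at Intermediate Times

We return to internal noise and make the crossover quantitative. For each $t$, consider the probability distribution of orders

$$\mu_t(d\alpha)=\frac{t^{-\alpha}\mu(d\alpha)}{A(1/t)},\tag{21}$$

with mean $a=a(t)\in(0,1)$ and variance $v=v(t)$. We compare the process with that of the single order $a$.

The symbol of $\mu_t$ is $A_t(s)=A(s/t)/A(1/t)$. Its Green function is $y\mapsto tA(1/t)G(ty)$. Apply (6) and (8) to $\mu_t$. The resulting measure $\omega$ has no atom at zero and satisfies $\int\omega(dr)/r=\alpha_+-\alpha_-$. Moreover,

$$\frac{A_t'(s)}{A_t(s)}=\frac{\alpha_-}s+\int\frac{\omega(dr)}{r(s+r)} .$$

Integrating from $s=1$, where $A_t=1$, gives

$$\log A_t(1+z)=\int_{[0,1]}\log(1+bz)\,\tau(db),\qquad z>-1 .\tag{22}$$

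The measure $\tau$ consists of mass $\alpha_-$ at $1$, mass $1-\alpha_+$ at $0$, and the image of $\omega(dr)/r$ under $b=1/(1+r)$. It is a probability measure. Differentiating (22) at $z=0$ shows that its mean is $a$.

We use the following identity for Dirichlet means [21,22], whose connection with gamma convolutions is reviewed in [23]. Let $y_1,y_2,\dots$ be independent and uniform on $(0,1)$, and put $w_i=y_i\prod_{j<i}(1-y_j)$. Let $b_1,b_2,\dots$ be independent with law $\tau$, and independent of the $y_i$. Then $B=\sum_iw_ib_i$ satisfies

$$\Big\langle\frac1{1+zB}\Big\rangle=\exp\Big[-\int\log(1+bz)\,\tau(db)\Big].\tag{23}$$

In our case $0<B\le1$ almost surely, and (22) gives $1/A_t(s)=\langle(1-B+Bs)^{-1}\rangle$. Inverting the transform at time $y=1$, we obtain

$$A(1/t)\,U(t)=\langle h_0(B)\rangle,\qquad A(1/t)\,tG(t)=\langle h_1(B)\rangle .\tag{24}$$

Here, with $R=(1-b)/b$,

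$$h_0(b)=\frac{(1+R)(1-e^{-R})}{R}\ge1,\qquad h_1(b)=(1+R)e^{-R}.$$

Both functions extend to $C^2$ functions on $[0,1]$.

Now replace each $b_i$, independently, by $1$ with probability $b_i$ and by $0$ otherwise. Call the resulting sum $B^*$. The new variables are independent, with the two-point law of mean $a$. So (23) gives $\langle(1+zB^*)^{-1}\rangle=(1+z)^{-a}$. This is the single order case, and therefore

$$\langle h_0(B^*)\rangle=\frac1{\Gamma(1+a)},\qquad\langle h_1(B^*)\rangle=\frac1{\Gamma(a)} .\tag{25}$$

The coefficients of $z^2$ in $(1+z)^{-a}$ and in $1/A_t(1+z)$ give

$$\langle B^{*2}\rangle=\frac{a^2+a}2,\qquad\langle B^2\rangle=\frac{a^2+a-v}2 .$$

By construction, the conditional mean of $B^*$ given $B$ is $B$. Hence $\langle(B^*-B)^2\rangle=v/2$, and the linear term in Taylor's formula averages to zero. For any $h\in C^2[0,1]$ we thus have

$$\big|\langle h(B^*)\rangle-\langle h(B)\rangle\big|\le\frac v4\,\sup|h''| .\tag{26}$$

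It remains to bound the second derivatives with respect to $b$, which are

$$h_0''=\frac{(1+R)^3}{R^3}\int_0^Ry^2e^{-y}dy-R(1+R)^3e^{-R},\qquad h_1''=(1+R)^3(R^2-2R-1)e^{-R}.\tag{27}$$

The integral is at most $\min(R^3/3,2)$. Treating $R\le2$ and $R\ge2$ separately shows that the first term of $h_0''$ lies in $[0,9]$. The subtracted term is at most $(R+\frac34)^4e^{-R}\le4^4e^{-13/4}<10$. Thus $|h_0''|\le10$.

For $R\le1+\sqrt2$ we have $|h_1''|\le2(1+R)^3e^{-R}\le54e^{-2}<8$. For larger $R$,

$$0\le h_1''\le(1+R)^3(R-1)^2e^{-R}\le(R+\tfrac15)^5e^{-R}\le5^5e^{-24/5}<26 .$$

We apply (26) to $h_0$ and to $h_1-ah_0$. By (25), the latter has mean zero at $B^*$. By (24), its mean at $B$ is $(\eta-a)\langle h_0(B)\rangle$, where $\langle h_0(B)\rangle\ge1$. This proves the following.

**Result 3.** *For internal noise, every weight on $[0,1]$ satisfying (4), and every $t>0$,*

$$\left|\frac{A(1/t)\,\sigma^2(t)}2-\frac1{\Gamma(1+a(t))}\right|\le\frac52\,v(t),\qquad|\eta(t)-a(t)|\le9\,v(t).\tag{28}$$

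The approximation $\sigma^2\approx2/[\Gamma(1+a)A(1/t)]$ is of the local power law type used heuristically in microrheology [24], and (28) supplies an error bound for it. The variance $v$ tends to zero at both short and long times, because $\mu_t$ concentrates at $\alpha_+$ and $\alpha_-$ respectively. Since $da/d\log t=-v$, we also have $\int_0^\infty v\,dt/t=\alpha_+-\alpha_-$. So (28) is asymptotically exact at both ends, and its error is integrable over logarithmic time.

The order $v$ of the error is optimal. For $A=1+s$, the left side of the first inequality is asymptotic to $(1-\gamma)v$ at large times, where $\gamma$ is Euler's constant.

For the power law weight $\nu\alpha^{\nu-1}$ on $[0,1]$, we have $a=\nu/\log t+O(\log^{-2}t)$ and $v=O(\log^{-2}t)$ as $t\to\infty$. Therefore

$$\sigma^2(t)=\frac{2(\log t)^\nu}{\Gamma(1+\nu)}\left[1+\frac{\nu\gamma}{\log t}+O\!\left(\frac1{\log^2t}\right)\right].\tag{29}$$

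This extends to every $\nu>0$ the correction found in [9] for $\nu=1$.

## VI. Ultraslow Diffusion with Internal and External Noise

We call the motion ultraslow if $\sigma^2\to\infty$ and $\eta\to0$ as $t\to\infty$. Put

$$F(u)=\int e^{-(\alpha-\alpha_-)u}\mu(d\alpha),\qquad\text{so that}\qquad A(1/t)=t^{-\alpha_-}F(\log t).\tag{30}$$

The function $F$ is positive and completely monotone on $(0,\infty)$, and $u^{-1}\log F(u)\to0$ as $u\to\infty$. We call any function with these properties *admissible*.

Every admissible function arises in this way, up to asymptotic equivalence. Indeed, Bernstein's theorem [17] represents it as $\int_{[0,\infty)}e^{-yu}m(dy)$, and subexponential decay forces $0$ into the support of $m$. Restrict $m$ to $[0,\frac12]$ and add a unit mass at $\frac12$. This changes the function by $O(e^{-u/2})$, which is negligible. Translating by any $\alpha_-\in[0,\frac12]$ then gives a weight on $[0,1]$ with $\alpha_+=\alpha_-+\frac12$.

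For internal noise, Result 1 and (13) show that the motion is ultraslow exactly when $\alpha_-=0$ and $\mu(\{0\})=0$. In that case $\sigma^2\sim2/F(\log t)$. The attainable laws are therefore those with $F$ admissible and $F(\infty)=0$. This part is the familiar Tauberian calculation [6,7,9], without regularity assumptions on the weight.

For external noise, Sec. IV shows that the MSD is bounded if $\alpha_-<\beta/2$, and that $\eta(\infty)>0$ if $\alpha_->\beta/2$. The corresponding threshold for a single power law friction kernel is known [25].

Let $\alpha_-=\beta/2$. Apply (13) to $\mu$ and to its translate by $1-\beta$, whose lowest order is $1-\beta/2$. We obtain

$$\frac{d\sigma^2}{dt}=2GQ\sim\frac{2}{\Gamma(\beta/2)\,\Gamma(1-\beta/2)}\,\frac1{t\,F(\log t)^2}.$$

Since $F$ is decreasing, the integral of the right side diverges at least as fast as a multiple of $\log t$. Integrating, and using the construction above with $\alpha_-=\beta/2$, gives the classification.

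**Result 4.** *Under the assumptions of Result 2, the motion is ultraslow if and only if $\alpha_-=\beta/2$. In that case*

$$\sigma^2(t)\sim\frac{2\sin(\pi\beta/2)}{\pi}\int_1^{\log t}\frac{du}{F(u)^2},\qquad t\to\infty .\tag{31}$$

*The attainable ultraslow laws are exactly those given by (31) with $F$ admissible. In particular, an unbounded MSD grows at least logarithmically, and the law $(\log t)^\nu$ is attainable if and only if $\nu\ge1$.*

The last statement follows by taking $F(u)$ proportional to $u^{-(\nu-1)/2}$.

As an example, take white noise with covariance $\delta(t)$, as in [9], which halves (31). For the weight $\varphi(\alpha)=k(\alpha-\frac12)^{k-1}$ on $(\frac12,1]$ with $k>0$, we have $F(u)\sim\Gamma(1+k)u^{-k}$. Hence

$$\sigma^2(t)\sim\frac{(\log t)^{2k+1}}{\pi(2k+1)\,\Gamma(1+k)^2}.\tag{32}$$

The Sinai exponent $4$ corresponds to $k=3/2$, and the polyampholyte exponent $4/3$ to $k=1/6$. Thus white noise reproduces the MSD laws of both ultraslow applications in [9]. The saturation found there for the uniform weight on $[0,1]$ is caused by the orders below $1/2$.

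## VII. Concluding Remarks

We have shown that retardation in the distributed order Langevin equation is a property of the entire time evolution. For each noise considered, and every weight satisfying (4), the MSD is strictly concave on a log-log plot. This gives a test that requires no fitting. A measured MSD whose local exponent ever increases, as in a caging plateau followed by renewed diffusion, is incompatible with all these weights.

A harmonic force $-\lambda x$ adds an atom at order zero. For external noise and orders in $[0,1]$, Result 2 therefore covers the three-term equation that was left unanalyzed in [9]. If instead the noise is matched to the friction alone, then $Q=1-\lambda U$, where $U$ belongs to the symbol $A+\lambda$ and $\lambda U<1$. In this case

$$\sigma^2=2U-\lambda U^2,\qquad\eta=\eta_1\,\frac{2-2\lambda U}{2-\lambda U}.$$

Both factors of $\eta$ are positive and decreasing, so the conclusion holds here too.

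We have not treated antipersistent noise, or determined which weights of width greater than one retard monotonically. The bound (28) is proved only for internal noise, and its constants have not been optimized.

## References

[1] R. Metzler and J. Klafter, Phys. Rep. **339**, 1 (2000).

[2] Ya. G. Sinai, Theory Probab. Appl. **27**, 256 (1982).

[3] H. Schiessel, I. M. Sokolov, and A. Blumen, Phys. Rev. E **56**, R2390 (1997).

[4] M. Caputo, *Elasticità e Dissipazione* (Zanichelli, Bologna, 1969).

[5] A. V. Chechkin, R. Gorenflo, and I. M. Sokolov, Phys. Rev. E **66**, 046129 (2002).

[6] M. M. Meerschaert and H.-P. Scheffler, Stoch. Process. Appl. **116**, 1215 (2006).

[7] A. N. Kochubei, J. Math. Anal. Appl. **340**, 252 (2008).

[8] T. Sandev, A. V. Chechkin, N. Korabel, H. Kantz, I. M. Sokolov, and R. Metzler, Phys. Rev. E **92**, 042117 (2015).

[9] C. H. Eab and S. C. Lim, Phys. Rev. E **83**, 031136 (2011); arXiv:1010.3327.

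[10] C. H. Eab and S. C. Lim, J. Phys. A **45**, 145001 (2012); arXiv:1201.3024.

[11] T. Sandev and Ž. Tomovski, Phys. Lett. A **378**, 1 (2014).

[12] Ž. Tomovski, K. Górska, T. Pietrzak, R. Metzler, and T. Sandev, J. Phys. A **57**, 235004 (2024).

[13] S. A. McKinley and H. D. Nguyen, SIAM J. Math. Anal. **50**, 5119 (2018).

[14] G. Didier and H. D. Nguyen, SIAM J. Math. Anal. **52**, 3818 (2020).

[15] J. Bertoin, *Lévy Processes* (Cambridge University Press, 1996), Chap. III.

[16] I. Biočić, S. Jin, and K. Kobayashi, arXiv:2611.33075 (2026).

[17] R. L. Schilling, R. Song, and Z. Vondraček, *Bernstein Functions*, 2nd ed. (De Gruyter, Berlin, 2012).

[18] L. Bondesson, Ann. Probab. **7**, 965 (1979).

[19] K. Sato and M. Yamazato, Z. Wahrsch. Verw. Gebiete **43**, 273 (1978); M. Yamazato, Ann. Probab. **6**, 523 (1978).

[20] N. H. Bingham, C. M. Goldie, and J. L. Teugels, *Regular Variation* (Cambridge University Press, 1987).

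[21] D. M. Cifarelli and E. Regazzini, Ann. Statist. **18**, 429 (1990).

[22] J. Sethuraman, Statist. Sinica **4**, 639 (1994).

[23] L. F. James, B. Roynette, and M. Yor, Probab. Surv. **5**, 346 (2008).

[24] T. G. Mason, Rheol. Acta **39**, 371 (2000).

[25] J. M. Porrà, K.-G. Wang, and J. Masoliver, Phys. Rev. E **53**, 5872 (1996).
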